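\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\convl}{\stackrel{\mathcal L}{\to}}
\newcommand{\convp}{\stackrel{\mathsf P}{\to}}
\newcommand{\nmax}[1]{\|#1\|_{n,\infty}}
\newcommand{\ntwo}[1]{\|#1\|_{n,2}}

\title{Goodness-of-fit on metric spaces without entropy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
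Kolmogorov--Smirnov and Cram\'er--von Mises tests based on distance profiles are computed on the balls determined by pairs of observations. We derive their limits under simple and composite null hypotheses, and under local alternatives, on an arbitrary separable metric space and with no entropy or continuity condition. The Kolmogorov--Smirnov limit can be infinite, as it is for Brownian motion. The multiplier bootstrap is nevertheless asymptotically exact for every simple null other than a point mass. The same holds for nondegenerate composite nulls if the estimation remainders vanish at a logarithmic rate, and some rate is shown to be necessary. For simple nulls with continuous profiles, a Gaussian approximation holds with error $Cn^{-1/2}(\log n)^4$, where $C$ is an absolute constant. The main tool is a decoupling inequality for maxima in which each observation is both an index and a summand. We also characterize the detectable alternatives to a simple null, and exhibit an undetectable one in a Hilbert space.
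\end{abstract}

\section{Introduction}

An observation in a metric space $(\Omega,d)$ has no distribution function, but its distance to a fixed center has one. The \emph{distance profile} of a law $\mu$ at $\omega\in\Omega$ is $F^\mu_\omega(t):=\mu\{x:d(\omega,x)\le t\}$ (Dubey et al., 2024). Serrano, Garc\'ia-Portugu\'es and Van Keilegom (2026), hereafter SGV, compare empirical and fitted profiles to obtain Kolmogorov--Smirnov (KS) and Cram\'er--von Mises (CM) goodness-of-fit tests, calibrated by a multiplier bootstrap. In practice, both statistics are evaluated on the $n^2$ balls that are centered at one observation and pass through another. This paper gives their asymptotic theory on every separable metric space.

The available theory rests on Donsker theorems for classes of balls. SGV assume throughout that
\begin{equation}\label{eq:old}
\varepsilon\log N(\varepsilon,\Omega,d)\to0\ \text{ as }\varepsilon\to0^+,\qquad
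\sup_{\omega\in\Omega}|F^\mu_\omega(t)-F^\mu_\omega(s)|\le K_\mu|t-s|,
\end{equation}
where $N(\varepsilon,\Omega,d)$ is the covering number. In particular, $\Omega$ must be totally bounded. Wang et al.\ (2024) use a Vapnik--Chervonenkis or an entropy condition, and Chen and Dubey (2025) use a bracketing condition. SGV ask whether bracketing can replace \eqref{eq:old}. They also ask when restricting the KS supremum to the sample preserves consistency and the local limits. No Donsker theorem can cover all spaces: for Brownian motion in $L^2[0,1]$, the balls are not even a Glivenko--Cantelli class (Example~\ref{ex:bm}).

Less is known without entropy conditions. Szabados (1987) and Wang et al.\ (2024) give exponential bounds for the maximum over sample centers, but not its distribution. CM-type statistics built from balls are $V$-statistics, with limits of a classical kind (Pan et al., 2018; Wang et al., 2024), and the CM part of our results is of that kind. The Gaussian approximations for maxima of Chernozhukov et al.\ (2013) need no Donsker property, and have recently reached the rate $n^{-1/2}$, up to logarithms, for arbitrary covariances (Chernozhukov et al., 2026; Lopes and Masini, 2026). However, they need an index set that is independent of the summands, whereas here each observation plays both roles.

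We remove this obstacle and obtain four results.
\begin{enumerate}[label=(\roman*)]
\item Up to a shift of order $n^{-1/2}(\log n)^2$, a maximum indexed by the sample has the same law as the maximum indexed by an independent sample (Theorem~\ref{thm:dec}).
\item The null and local limits of both statistics hold with neither \eqref{eq:old} nor bracketing (Theorems~\ref{thm:null} and~\ref{thm:local}). The KS limit lies in $[0,\infty]$, which gives a necessary and sufficient condition for tightness. For simple nulls with continuous profiles, a Gaussian approximation holds at a nearly parametric rate, uniformly over spaces and laws (Theorem~\ref{thm:rate}).
\item We give the exact condition for consistency under a simple null (Theorem~\ref{thm:fixed}). It can fail on a compact subset of a Hilbert space that satisfies \eqref{eq:old}, so restricting the supremum to the sample can destroy consistency (Proposition~\ref{prop:hilbert}).
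\item The bootstrap is asymptotically exact even when the KS statistic diverges under the null (Theorems~\ref{thm:boot} and~\ref{thm:bootrate}). With estimated parameters this needs a mild rate condition, which cannot be omitted (Proposition~\ref{prop:needrate}).
\end{enumerate}

The classical decoupling inequalities of de la Pe\~na and Montgomery-Smith (1995) lose constant factors, so they do not identify a distribution. Our proof starts instead from the smooth maximum and the replacement method of Chatterjee (2005) and Chernozhukov et al.\ (2013). The new ingredients are a counting bound for the influence of an additional index, and a moving threshold that absorbs the replacement error.

Section~\ref{sec:basic} fixes the notation and Section~\ref{sec:dec} states the decoupling inequality. Sections~\ref{sec:null}, \ref{sec:alt} and~\ref{sec:boot} treat the null hypothesis, the alternatives and the bootstrap. Section~\ref{sec:disc} lists what remains open. The Supplementary Material contains the proofs.

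\section{Basic concepts and notation}\label{sec:basic}

Let $(\Omega,d)$ be a separable metric space, and let $X_1,\dots,X_n$, $n\ge3$, be iid with Borel law $\mu$ and empirical measure $P_n$. We write $\nu g:=\int g\,\mathrm d\nu$. All functions and estimators are assumed measurable, and $C$ denotes constants that may change from line to line. A law has \emph{continuous profiles} if it gives mass zero to every sphere, including those of radius zero.

A pair $z=(\omega,\omega')\in\Omega^2$ determines a ball, with indicator $y_z(x):=1\{d(\omega,x)\le d(\omega,\omega')\}$. For a function $g$ on $\Omega^2$, put
\[
\nmax{g}:=\max_{i,j\le n}|g(X_i,X_j)|,\qquad \ntwo{g}^2:=\frac1{n^2}\sum_{i,j\le n}g(X_i,X_j)^2 .
\]
The null hypothesis $H_0$ states that $\mu=\mu_0:=\mu_{\theta_0}$ for some $\theta_0$ in an open subset of $\R^p$. Given an estimator $\hat\theta$, the statistics are
\[
T_n^{\KS}:=\nmax{\G_n},\qquad T_n^{\CM}:=\ntwo{\G_n}^2,\qquad\text{where }\ \G_n(z):=\sqrt n\,(P_n-\mu_{\hat\theta})y_z .
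\]
Thus $T_n^{\CM}$ is the CM statistic of SGV, and $T_n^{\KS}$ is the KS statistic in their Proposition~4.4 and in their computations.

Our conditions concern only the estimation of the parameter. They involve a sequence $a_n$.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $\sqrt n(\hat\theta-\theta_0)=\sqrt n\,P_n\ell+o_\Pb(a_n)$, where $\mu_0\ell=0$ and $\mu_0\|\ell\|^2<\infty$.
\item\label{A2} $\sqrt n\,\sup_z|(\mu_{\hat\theta}-\mu_0)y_z-\dot F(z)^\top(\hat\theta-\theta_0)|=o_\Pb(a_n)$, where $\dot F:\Omega^2\to\R^p$ is bounded.
\item\label{A3} The estimators $\dot F_n$ and $\hat\ell$ used in the bootstrap satisfy
\[
\sup_z\|\dot F_n(z)-\dot F(z)\|+\big(P_n\|\hat\ell-\ell\|^2\big)^{1/2}=o_\Pb(a_n).
\]
\end{enumerate}
The conditions hold in \emph{basic form} if $a_n=1$. They hold in \emph{logarithmic form} if $a_n=1/\log n$ and $\mu_0\|\ell\|^{2+\eta}<\infty$ for some $\eta>0$. For a simple null we take $\hat\theta=\theta_0$ and $\ell=\hat\ell=\dot F=\dot F_n=0$, so both forms hold trivially.

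\begin{remark}
The basic form follows from the conditions on the estimator and on the parametrization in Theorems~4.1 and~6.1 of SGV, with $\ell=-V_{\theta_0}^{-1}\psi_{\theta_0}$ in their notation. Exponential families fitted by maximum likelihood satisfy the logarithmic form, with plug-in $\dot F_n$ and $\hat\ell$, because all three remainders are $O_\Pb(n^{-1/2})$. Indeed, $\hat\theta$ is a smooth function of a sample mean, and the second derivatives of $\theta\mapsto\mu_\theta y_z$ are locally bounded, uniformly in $z$ (SGV, proof of Proposition~4.2).
\end{remark}

Finally, set
\[
f_z:=y_z-\mu_0y_z-\dot F(z)^\top\ell .
\]
Let $W$ be a centered Gaussian process on $\Omega^2$, independent of the sample, with covariance $\mu_0(f_zf_{z'})$. We take $W(z)=\mathbb W(f_z)$, where $\mathbb W$ is the isonormal process on $L^2(\mu_0)$. Since this space is separable, expansion in an orthonormal basis gives a jointly measurable version.

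\section{A decoupling inequality}\label{sec:dec}

Let $(\mathcal X,Q)$ be any probability space. For $b=1,\dots,N$, let $g_b:\mathcal X^3\to[-K,K]$ and $h_b:\mathcal X^2\to\R$ be measurable. For $x,x'\in\mathcal X^n$, define the vector $T(x,x')\in\R^N$ by
\[
T_b(x,x'):=\max_{i,j\le n}\Big|h_b(x_i,x_j)+\frac1{\sqrt n}\sum_{k=1}^ng_b(x_i,x_j,x_k')\Big| .
\]

\begin{theorem}[Decoupling of indices and summands]\label{thm:dec}
Let $X$ and $X'$ be independent with law $Q^{\otimes n}$, and let $\Gamma:\R^N\to\R$ be $1$-Lipschitz for the maximum norm. Put $V:=\Gamma(T(X,X))$ and $V':=\Gamma(T(X,X'))$. There is an absolute constant $C$ such that, for all $t\in\R$,
\[
\Pb(V'\le t-\delta)-\frac Cn\le\Pb(V\le t)\le\Pb(V'\le t+\delta)+\frac Cn,\qquad
\delta:=\frac{CK(N+\log n)\log n}{\sqrt n}.
\]
\end{theorem}

For fixed $N$, the shift is optimal up to logarithms. For example, if $Q$ is uniform on $[0,1]$, $N=1$, $\Gamma(v)=v$, $h_1=0$ and $g_1(x_1,x_2,x)=K1\{x=x_1\}$, then $V=K/\sqrt n$ and $V'=0$.

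We allow $N>1$ in order to decouple a statistic together with its bootstrap replicates. This is needed because the bootstrap critical value depends on the observed centers.

\section{Null asymptotics}\label{sec:null}

Extend the sample to an infinite iid sequence and define
\[
M_n:=\nmax{W},\qquad M:=\sup_{i,j\ge1}|W(X_i,X_j)|\in[0,\infty].
\]

\begin{theorem}[Null limits on every separable metric space]\label{thm:null}
Assume $H_0$, and \ref{A1}--\ref{A2} in basic form. Then
\[
T_n^{\KS}\convl M\ \text{ in }[0,\infty],\qquad T_n^{\CM}\convl\int W^2\,\mathrm d\mu_0^{\otimes2}<\infty .
\]
Either $M<\infty$ almost surely, and then $T_n^{\KS}$ is tight, or $M=\infty$ almost surely, and then $T_n^{\KS}\convp\infty$.
\end{theorem}

\begin{remark}\label{rem:dense}
If $\mu_0$ has full support and continuous profiles, the indicators $y_{(X_i,X_j)}$ are almost surely dense in $L^2(\mu_0)$ among those of all balls. For a simple null, $M$ is then the supremum over all balls that appears in Theorem~4.2 of SGV.
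\end{remark}

The second case of Theorem~\ref{thm:null} occurs in one of the examples of SGV.

\begin{example}[Brownian motion]\label{ex:bm}
Let $\mu_0$ be the law of Brownian motion in $L^2[0,1]$, with covariance eigenvectors $e_j$, and consider the simple null. The half-spaces $H_j:=\{x:\langle x,e_j\rangle>0\}$ are independent events of probability $1/2$. Up to one point, $H_j$ is the increasing union of the balls with center $Re_j$ and radius $R$. Almost surely some $H_j$ contains no observation, so $\sup_z|\G_n(z)|\ge\sqrt n/2$. The supremum over all balls therefore has no Gaussian approximation on the usual scale. By Remark~\ref{rem:dense}, each $1_{H_j}$ is also an $L^2(\mu_0)$ limit of sample balls. Hence $M$ dominates infinitely many independent $\mathcal N(0,1/4)$ variables, and $M=\infty$.
\end{example}

Whether or not $M$ is finite, $M_n$ describes the finite-sample law accurately.

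\begin{theorem}[Universal Gaussian approximation]\label{thm:rate}
There is an absolute constant $C$ such that, under every simple null with continuous profiles on every separable metric space,
\[
\sup_{t\in\R}\big|\Pb(T_n^{\KS}\le t)-\Pb(M_n\le t)\big|\le\frac{C(\log n)^4}{\sqrt n}.
\]
\end{theorem}

\section{Non-null asymptotics}\label{sec:alt}

\subsection{Fixed alternatives}

For probability measures $\mu$ and $\nu$, let $D(\mu,\nu):=\int(\mu y_z-\nu y_z)^2\,\mathrm d\mu^{\otimes2}(z)$.

\begin{theorem}[Detectable alternatives]\label{thm:fixed}
Let the sample have law $\mu$. Assume that $\sup_z|(\mu_{\hat\theta}-\nu)y_z|\convp0$ for some probability measure $\nu$; for a simple null, $\nu=\mu_0$.
\begin{enumerate}[label=(\roman*)]
\item $T_n^{\CM}/n\convp D(\mu,\nu)$. As $(T_n^{\KS})^2\ge T_n^{\CM}$, both statistics diverge if $D(\mu,\nu)>0$.
\item If the null is simple and $D(\mu,\mu_0)=0$, both statistics coincide almost surely with the statistics for the true null hypothesis $\mu$.
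\end{enumerate}
\end{theorem}

Suppose that $\mu$ has continuous profiles. Then $D(\mu,\nu)=0$ if and only if $F^\mu_\omega=F^\nu_\omega$ for all $\omega\in\operatorname{supp}(\mu)$. To see this, note that a distribution function that agrees $\mathrm dF$-almost everywhere with a continuous distribution function $F$ equals $F$, and that the centers at which two profiles agree form a closed set.

On general spaces, distinct measures can agree on all balls (Davies, 1971; see van Delft, 2026, for recent characterizations). This cannot happen on spaces of strong negative type, such as separable Hilbert spaces (Lyons, 2013; Dubey et al., 2024). On those spaces, Theorem~5.1 of SGV shows under \eqref{eq:old} that the KS supremum over all balls is consistent. For the CM statistic it requires, in addition, that $\operatorname{supp}(\mu_0)\subset\operatorname{supp}(\mu)$. The next result shows that this inclusion cannot be dropped, and that $T_n^{\KS}$ shares the defect.

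\begin{proposition}[An undetectable alternative in Hilbert space]\label{prop:hilbert}
There are a compact subset $\Omega$ of a Hilbert space and mutually singular probability measures $\mu$ and $\mu_0$ on $\Omega$, both satisfying \eqref{eq:old}, such that $F^\mu_\omega=F^{\mu_0}_\omega$ for every $\omega\in\operatorname{supp}(\mu)$. In particular, $D(\mu,\mu_0)=0$.
\end{proposition}

\subsection{Local alternatives}

Let $G$ be any probability measure with $G\|\ell\|^2<\infty$, and put
\[
Q_n:=(1-n^{-1/2})\mu_0+n^{-1/2}G,\qquad h(z):=Gf_z=(G-\mu_0)y_z-\dot F(z)^\top G\ell .
\]
Take an infinite iid sequence from $\mu_0$ and another from $G$, independent of each other and of $W$. Let $\mathcal Z$ be the set of ordered pairs of points from their union.

\begin{theorem}[Local limits on every separable metric space]\label{thm:local}
Let the sample have law $Q_n$, and assume that \ref{A1}--\ref{A2} hold in basic form under $Q_n$. Then
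\[
T_n^{\KS}\convl\sup_{z\in\mathcal Z}|W(z)+h(z)|\ \text{ in }[0,\infty],\qquad
T_n^{\CM}\convl\int(W+h)^2\,\mathrm d\mu_0^{\otimes2}.
\]
\end{theorem}

Theorem~5.4 of SGV gives sufficient conditions for \ref{A1} under $Q_n$. The roughly $\sqrt n$ contaminating observations act as centers, so the KS limit also involves the support of $G$. Suppose that the null is simple and that $\mu_0+G$ has full support and continuous profiles. Then, as in Remark~\ref{rem:dense}, the restriction to the sample preserves the local limit of SGV.

\section{Multiplier bootstrap}\label{sec:boot}

Let $\zeta_1,\dots,\zeta_n$ be nonnegative iid multipliers, independent of the sample, with mean $m>0$, variance $\tau^2>0$ and a finite third moment. This moment condition is slightly stronger than that of SGV, and it covers the exponential weights they use. With $P_n^*g:=\sum_k\zeta_kg(X_k)/\sum_k\zeta_k$ (zero if all weights vanish), their bootstrap process without re-estimation is
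\[
\G_n^*(z):=\frac m\tau\sqrt n\,(P_n^*-P_n)\big(y_z-\dot F_n(z)^\top\hat\ell\big).
\]
Writing $\Pb_*$ for probability given the sample, the $p$-values are
\[
p_n^{\KS}:=\Pb_*\big(\nmax{\G_n^*}\ge T_n^{\KS}\big),\qquad p_n^{\CM}:=\Pb_*\big(\ntwo{\G_n^*}^2\ge T_n^{\CM}\big).
\]
We call the model \emph{nondegenerate} if $\int\mu_0f_z^2\,\mathrm d\mu_0^{\otimes2}(z)>0$. A simple null is nondegenerate unless $\mu_0$ is a point mass. Indeed, $\mu_0y_z>0$ for almost every $z$, and $\mu_0y_z<1$ when both entries of $z$ are close to one of two distinct support points.

\begin{theorem}[Validity of the bootstrap]\label{thm:boot}
In (i) and (ii), assume $H_0$, nondegeneracy, and \ref{A1}--\ref{A3} in basic form.
\begin{enumerate}[label=(\roman*)]
\item $p_n^{\CM}\convl\mathrm{Unif}(0,1)$.
\item $p_n^{\KS}\convl\mathrm{Unif}(0,1)$ if the conditions hold in logarithmic form, or if the law of $M$ has no atom in $[0,\infty]$.
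\item In the setting of Theorem~\ref{thm:fixed}, if $D(\mu,\nu)>0$ and $\sup_z\|\dot F_n(z)\|^2P_n\|\hat\ell\|^2=O_\Pb(1)$, then both $p$-values tend to zero in probability.
\end{enumerate}
\end{theorem}

In particular, both tests are asymptotically exact for every simple null other than a point mass. By Theorem~\ref{thm:fixed}, they are consistent against $\mu\ne\mu_0$ if $D(\mu,\mu_0)>0$, and otherwise their power tends to the level.

\begin{remark}
If $\{f_z\}$ is a Donsker class, as in SGV, then $M$ is a continuous seminorm of a tight Gaussian element. In a nondegenerate model it then has no atom (Davydov et al., 1998, Theorem~11.1). Thus no rate is needed under \eqref{eq:old} or under bracketing.
\end{remark}

In general, the basic form is not enough for the KS test.

\begin{proposition}[Some rate is necessary]\label{prop:needrate}
There are a separable metric space, a nondegenerate one-parameter exponential family, and estimators satisfying \ref{A1}--\ref{A3} in basic form, for which $p_n^{\KS}\convp0$ under $H_0$.
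\end{proposition}

The error in the level also admits a bound that does not depend on the space.

\begin{theorem}[Universal accuracy of the bootstrap]\label{thm:bootrate}
Let the multipliers be sub-exponential. There is a constant $C$, depending only on their law, such that under every simple null with continuous profiles on every separable metric space,
\[
\sup_{0<\alpha<1}\big|\Pb(p_n^{\KS}\le\alpha)-\alpha\big|\le\frac{C(\log n)^3}{n^{1/6}}.
\]
\end{theorem}

\section{Discussion}\label{sec:disc}

The statistics that are computed in practice need neither entropy nor continuity conditions. Geometry enters only through the finiteness of $M$ and through the alternatives that can be detected.

Two quantitative questions remain. First, we do not claim that the exponent $1/6$ in Theorem~\ref{thm:bootrate} is optimal. Our proof represents the bootstrap law by $N$ replicates, and balances the simulation error $N^{-1/2}$ against the shift $Nn^{-1/2}$ of Theorem~\ref{thm:dec}. Second, Proposition~\ref{prop:needrate} shows that the estimation remainders need some rate, but it does not show that $1/\log n$ is the weakest sufficient one.

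Theorem~\ref{thm:dec} makes no use of balls. It therefore applies to other statistics indexed by pairs of observations, such as maxima over bisecting half-spaces.

\section*{References}
{\small
\begin{description}[font=\normalfont,itemsep=0pt]
\item Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.
\item Chen, Y. and Dubey, P. (2025). DiPMInd: Distance profile based mutual independence testing for random objects. arXiv:2412.06766.
\item Chernozhukov, V., Chetverikov, D., and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.}, 41:2786--2819.
\item Chernozhukov, V., Chetverikov, D., Kato, K., and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\item Davies, R. O. (1971). Measures not approximable or not specifiable by means of balls. \emph{Mathematika}, 18:157--160.
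\item Davydov, Yu. A., Lifshits, M. A., and Smorodina, N. V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.
\item de la Pe\~na, V. H. and Montgomery-Smith, S. J. (1995). Decoupling inequalities for the tail probabilities of multivariate $U$-statistics. \emph{Ann. Probab.}, 23:806--816.
\item Dubey, P., Chen, Y., and M\"uller, H.-G. (2024). Metric statistics: Exploration and inference for random objects with distance profiles. \emph{Ann. Statist.}, 52:757--792.
\item Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\item Lyons, R. (2013). Distance covariance in metric spaces. \emph{Ann. Probab.}, 41:3284--3305.
\item Pan, W., Tian, Y., Wang, X., and Zhang, H. (2018). Ball divergence: Nonparametric two sample test. \emph{Ann. Statist.}, 46:1109--1137.
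\item Serrano, D., Garc\'ia-Portugu\'es, E., and Van Keilegom, I. (2026). Goodness-of-fit for distributions on metric spaces. arXiv:2609.38158.
\item Szabados, T. (1987). Goodness of fit tests in metric spaces based on balls around the sample. \emph{Statist. Decisions}, 5:381--389.
\item van Delft, A. (2026). Geometric and measure-theoretic characterizations of the measure-determining property of balls in metric spaces. arXiv:2610.25698.
\item Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima. arXiv:2605.29066.
\item Wang, X., Zhu, J., Pan, W., Zhu, J., and Zhang, H. (2024). Nonparametric statistical inference via metric distribution function in metric spaces. \emph{J. Amer. Statist. Assoc.}, 119:2772--2784.
\end{description}}

\appendix
\section*{Supplementary Material}

Throughout, $r:=\lceil\log n\rceil$. The lemmas are proved in Section~\ref{sec:lemmas}. We use two results from recent preprints.
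\begin{enumerate}[label=(R.\arabic*)]
\item\label{R1} (Vijaykumar, 2026, Proposition~5.) Let $Z$ be a centered Gaussian vector in $\R^q$, $q\ge3$, with largest coordinate variance $\sigma^2>0$. Then $\|Z\|_\infty$ has a density bounded by $4\log(2q)/\sigma$.
\item\label{R2} (Chernozhukov et al., 2026, Corollary~2, specialized to $q\le2n^2$.) Let $Y_1,\dots,Y_n$ be iid centered vectors in $\R^q$ whose coordinates have unit variance and $\psi_1$-norm at most $K\ge1$. Then $n^{-1/2}\sum_kY_k$ and the centered Gaussian vector with the same covariance assign probabilities to any rectangle that differ by at most $CK(\log n)^3/\sqrt n$, with $C$ absolute.
\end{enumerate}
Result \ref{R2} is used only for Theorems~\ref{thm:rate} and~\ref{thm:bootrate}. Result \ref{R1} is used for these two theorems and for the logarithmic case of Theorem~\ref{thm:boot}(ii).

\section{Proofs of Section~\ref{sec:dec}}

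The following counting bound limits the influence of an additional index.

\begin{lemma}\label{lem:count}
Let $(w_{ij})_{i,j\le q}$ be positive numbers, with $q>r$, and let $a>0$. Call a set $R\subset\{1,\dots,q\}$ of size $r$ \emph{heavy} if
\[
w_{kk}+\sum_{j\notin R}(w_{kj}+w_{jk})\ge a\sum_{i,j\notin R}w_{ij}\qquad\text{for every }k\in R .
\]
There are at most $(2+2/a)^r$ heavy sets.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
All constants in this proof are absolute. Put $\beta:=\sqrt n/(Kr)$ and $C_1:=17e^3$. We may assume that $C_1Nr/n\le1/2$. Otherwise $\delta\ge2K\sqrt n\ge|V-V'|$ for $C$ large, and there is nothing to prove.

\emph{Step 1: smoothing.} Let $\eta\in\R^N$ have iid coordinates with a fixed $C^1$ density supported in $[-1,1]$, and set $\gamma(v):=\beta\,\E\,\Gamma((v+\eta)/\beta)$. This function is $1$-Lipschitz for the maximum norm, so $\|\nabla\gamma\|_1\le1$. Differentiating the density of $\eta_b$ shows that each $\partial_b\gamma$ is $C$-Lipschitz.

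Let $\phi(t):=1/(1+e^t)$. For $s\in\R$, define
\[
\Phi(v):=\phi(\gamma(v)-s),\qquad \Psi(v):=-\phi'(\gamma(v)-s)\in(0,1).
\]
Since $|\phi''|\le-\phi'$, we have, with $\epsilon:=\|v-v'\|_\infty$,
\begin{equation}\label{eq:smooth}
\Psi(v')\le e^{\epsilon}\Psi(v),\qquad\|\nabla\Phi(v)\|_1\le\Psi(v),\qquad
\|\nabla\Phi(v)-\nabla\Phi(v')\|_\infty\le C\epsilon e^{\epsilon}\Psi(v).
\end{equation}

\emph{Step 2: interpolation.} For $u\in[0,1]$ and independently over $k$, let $Y_k=X_k'$ with probability $u$, and $Y_k=X_k$ otherwise. Define weights and a vector $L\in\R^N$ by
\[
w^b_{ij}:=2\cosh\Big(\beta h_b(X_i,X_j)+\frac\beta{\sqrt n}\sum_kg_b(X_i,X_j,Y_k)\Big),\qquad L_b:=\log\sum_{i,j\le n}w^b_{ij}.
\]
Adding or deleting one summand multiplies each weight by a factor in $[e^{-1/r},e^{1/r}]$. Moreover,
\begin{equation}\label{eq:soft}
|\gamma(L)-\beta\,\Gamma(T(X,Y))|\le1+\log(2n^2).
\end{equation}
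Let $A(u,s):=\E\Phi(L)$, which is a polynomial in $u$, and note that $\partial_sA=\E\Psi(L)$. Steps 3--5 will show that
\begin{equation}\label{eq:pde}
|\partial_uA|\le CN\,\partial_sA+CNn^{-2}.
\end{equation}

This inequality implies the theorem. Integrating it along the lines $u\mapsto(u,s\pm CNu)$, and using $N\le n$, gives
\[
A(0,s)\le A(1,s+CN)+C/n,\qquad A(1,s)\le A(0,s+CN)+C/n .
\]
With $\kappa:=1+\log(2n^2)+\log n$, \eqref{eq:soft} yields
\[
\Pb(\beta V\le s-\kappa)-1/n\le A(0,s)\le\Pb(\beta V\le s+\kappa)+1/n,
\]
and likewise for $V'$ and $A(1,s)$. The claim follows with $\delta=(2\kappa+CN)/\beta$.

\emph{Step 3: a mixed difference.} Let $\mathcal G:=\sigma\{(X_k,Y_k):k<n\}$. We use the following variants of $L$.
\begin{itemize}[itemsep=0pt]
\item $L(x,y)$ is the value of $L$ when $X_n=x$ and $Y_n=y$.
\item $L^-(y)$ is obtained from it by leaving out the pairs $(i,j)$ that contain $n$.
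\item $L^-$ is obtained by also deleting the $n$th summand, so it is $\mathcal G$-measurable.
\end{itemize}
Let $\rho_b(x,y)$ be the total weight $w^b$ of the pairs that contain $n$, divided by that of the other pairs. Then $L_b(x,y)=L_b^-(y)+\log(1+\rho_b(x,y))$. Let $\rho_b(x)$ be the same ratio with the $n$th summand deleted, so that $\rho_b(x,y)/\rho_b(x)\in[e^{-2/r},e^{2/r}]$.

The vectors $v:=L^-(X_n)$ and $v':=L^-(X_n')$ have the same law. By symmetry in $k$, it follows that $\partial_uA=n\,\E\Delta$, where
\[
\Delta:=\Phi(L(X_n,X_n'))-\Phi(L(X_n,X_n))-\Phi(v')+\Phi(v).
\]

Call $x$ \emph{exceptional} if $\rho_b(x)>1$ for some $b$. Suppose first that $X_n$ is not exceptional. Put $c:=L(X_n,X_n)-v$, $c':=L(X_n,X_n')-v'$ and $\rho:=\sum_b\rho_b(X_n)$. Then
\[
\|c\|_\infty+\|c'\|_\infty\le C,\qquad\|c\|_1\le C\rho,\qquad\|c-c'\|_\infty\le C\rho/r,\qquad\|v-v'\|_\infty\le2/r,
\]
and
\[
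\Delta=\Phi(v'+c')-\Phi(v'+c)+\int_0^1c^\top\big(\nabla\Phi(v'+tc)-\nabla\Phi(v+tc)\big)\,\mathrm dt .
\]
All the points in this formula, and $L^-$ too, are within distance $C$ of $L$. Hence \eqref{eq:smooth} gives $|\Delta|\le C\rho\Psi(L)/r$, and also
\begin{equation}\label{eq:nonexc}
\Psi(L^-)\le C\Psi(L)\qquad\text{if $X_n$ is not exceptional.}
\end{equation}
If $X_n$ is exceptional, we bound the two differences in $\Delta$ separately and get $|\Delta|\le C(\Psi(L)+\Psi(L^-))/r$.

Let $\pi_{b,k}$ be the fraction of $\sum_{i,j}w^b_{ij}$ carried by the pairs that contain $k$. Since $\min\{1,\rho_b(X_n)\}\le C\pi_{b,n}$, in both cases
\begin{equation}\label{eq:Delta}
|\Delta|\le\frac Cr\Big(\Psi(L)\sum_b\pi_{b,n}+\Psi(L^-)\,1\{X_n\text{ is exceptional}\}\Big).
\end{equation}

\emph{Step 4: exceptional points are rare.} Let $p_b:=Q\{x:\rho_b(x)>1\}$, which is $\mathcal G$-measurable. Extend the iid pairs $(X_k,Y_k)$ to $k\le n+r-1$, and let $R:=\{n,\dots,n+r-1\}$. Then $\E p_b^r$ is the probability that $\rho_b(X_k)>1$ for all $k\in R$.

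Compute the weights $w^b_{ij}$, $i,j\le n+r-1$, using all $n+r-1$ summands and the same factor $\beta/\sqrt n$. They differ by a factor in $[e^{-1},e]$ from the weights that use the first $n-1$ summands. On the event above, $R$ is therefore heavy with $a=e^{-2}$. By exchangeability and Lemma~\ref{lem:count},
\[
\E p_b^r\le17^r\Big/\binom{n+r-1}{r}\le(17r/n)^r .
\]
Markov's inequality gives $\Pb(p_b>C_1r/n)\le e^{-3r}\le n^{-3}$. So the mass $p$ of the exceptional points satisfies $p\le C_1Nr/n\le1/2$, outside an event of probability at most $Nn^{-3}$.

\emph{Step 5: proof of \eqref{eq:pde}.} Since $\sum_k\pi_{b,k}\le2$, exchangeability gives
\[
n\,\E\Big(\Psi(L)\sum_b\pi_{b,n}\Big)\le2N\,\E\Psi(L).
\]
When $p\le1/2$, \eqref{eq:nonexc} implies $\Psi(L^-)\le C\,\E(\Psi(L)\mid\mathcal G)$. By Step 4,
\[
n\,\E\big(\Psi(L^-)\,1\{X_n\text{ is exceptional}\}\big)=n\,\E\big(p\,\Psi(L^-)\big)\le CNr\,\E\Psi(L)+Nn^{-2}.
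\]
Substituting both bounds into \eqref{eq:Delta} proves \eqref{eq:pde}.
\end{proof}

\section{Proofs of Sections~\ref{sec:null} and~\ref{sec:alt}}

In Lemmas~\ref{lem:lin}--\ref{lem:cm} the sample has law $Q_n$, unless stated otherwise. The choice $G=\mu_0$ gives $H_0$ and $h=0$.

Fix $B\ge0$. Put $\xi_k^0:=1$. For $b=1,\dots,B$, let $\xi^b_k:=(\zeta^b_k-m)/\tau$ be the standardized multipliers of $B$ independent bootstrap replicates $\G_n^{*b}$. Define
\[
S^b(z):=\frac1{\sqrt n}\sum_{k=1}^n\xi_k^bf_z(X_k),
\]
and let $W^0,\dots,W^B$ be independent copies of $W$. We write $U_n\approx U_n'$ \emph{at scale} $a_n$ if, for each $\varepsilon>0$ and uniformly in $t$,
\[
\Pb(U_n'\le t-\varepsilon a_n)-o(1)\le\Pb(U_n\le t)\le\Pb(U_n'\le t+\varepsilon a_n)+o(1).
\]
This is an equivalence relation, and it holds whenever $U_n-U_n'=o_\Pb(a_n)$.

\begin{lemma}\label{lem:lin}
Let $a_n=1$ or $a_n=1/\log n$.
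\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Under \ref{A1}--\ref{A2}, $\nmax{\G_n-S^0}=o_\Pb(a_n)$.
\item For a sample from any law $\mu$, the processes $\sqrt n(P_n-\mu)y_z$ and $\sqrt n(P_n^*-P_n)y_z$ have $\nmax{\cdot}$ of order $O_\Pb(\sqrt{\log n})$.
\item Under $H_0$ and \ref{A3}, $\nmax{\G_n^{*b}-S^b}=o_\Pb(a_n)$ for $b\ge1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:max}
Let $\Gamma:\R^{B+1}\to\R$ be Lipschitz and let $v:\Omega^2\to\R$ be measurable. Then
\[
\Gamma\big(\nmax{S^0+v},\nmax{S^1},\dots,\nmax{S^B}\big)\approx\Gamma\big(\nmax{W^0+h+v},\nmax{W^1},\dots,\nmax{W^B}\big)
\]
at scale $1$. This also holds at scale $1/\log n$ if $(\mu_0+G)\|\ell\|^{2+\eta}<\infty$ for some $\eta>0$.
\end{lemma}

\begin{lemma}\label{lem:cm}
With $\|\cdot\|$ the norm of $L^2(\mu_0^{\otimes2})$,
\[
\big(\ntwo{S^0},\dots,\ntwo{S^B}\big)\convl\big(\|W^0+h\|,\|W^1\|,\dots,\|W^B\|\big).
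\]
\end{lemma}

\begin{lemma}\label{lem:fixedcenters}
Assume a simple null with continuous profiles, and sub-exponential multipliers. Let $X'$ be an independent copy of the sample, and put $T_b':=\max_{i,j}|S^b(X_i',X_j')|$. Let $H$ be the distribution function of $\max_{i,j}|W(X_i',X_j')|$ given $X'$, and let $\rho_n:=C(\log n)^4/\sqrt n$. With probability at least $1-C/n$, the function $H$ is $C\log n$-Lipschitz and, for all $t$ and $b$,
\[
|\Pb(T_b'\le t\mid X')-H(t)|\le\rho_n,\qquad|\Pb(T_1'\le t,\,T_2'\le t\mid X')-H(t)^2|\le\rho_n .
\]
The constant depends only on the law of the multipliers. It is absolute in the statements about $H$ and $T_0'$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:null} and~\ref{thm:local}]
The CM limit follows from Lemmas~\ref{lem:lin}(i) and~\ref{lem:cm}. Lemmas~\ref{lem:lin}(i) and~\ref{lem:max} give $T_n^{\KS}\approx\nmax{W+h}$ at scale $1$.

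A sample from $Q_n$ consists, up to order, of $n-N_n$ draws from $\mu_0$ and $N_n$ draws from $G$, where $N_n\sim\mathrm{Bin}(n,n^{-1/2})$. Take these draws to be initial segments of the sequences that define $\mathcal Z$. Both lengths tend to infinity in probability, so $\nmax{W+h}$ converges in probability in $[0,\infty]$ to $\sup_{z\in\mathcal Z}|W(z)+h(z)|$. This proves Theorem~\ref{thm:local}, and $G=\mu_0$ gives the limits in Theorem~\ref{thm:null}.

Given $(X_i)_{i\ge1}$, the variable $M$ is the supremum of a countable Gaussian family, so it is finite with probability zero or one. Its conditional law is invariant under permutations of the $X_i$. By the Hewitt--Savage law, this conditional law is almost surely nonrandom. The dichotomy follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Here $T_n^{\KS}=\nmax{S^0}$. Theorem~\ref{thm:dec}, with $N=K=1$, compares it with $T_0'$ at a shift $\delta=C(\log n)^2/\sqrt n$. Since $\E H(t)=\Pb(M_n\le t)$, Lemma~\ref{lem:fixedcenters} bounds the total error by $\rho_n+C\delta\log n+C/n$.
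\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:lin}(ii), $\G_n(z)/\sqrt n=(\mu-\nu)y_z+o_\Pb(1)$ uniformly over the sample pairs. The law of large numbers for $V$-statistics gives (i).

For (ii), $D(\mu,\mu_0)=0$ implies that $\mu y_z=\mu_0y_z$ almost surely at $z=(X_i,X_j)$, $i\ne j$. For $i=j$ we need $\mu\{X_i\}=\mu_0\{X_i\}$. This holds at each atom $x$ of $\mu$, because $(x,x)$ has positive $\mu^{\otimes2}$-mass. At the other points both sides vanish, except on a countable $\mu$-null set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hilbert}]
Take orthonormal vectors $e_0$ and $e_{k,j}$, for $k\ge1$ and $1\le j\le2^k$. Let $J_k$ be independent and uniform on $\{1,\dots,2^k\}$. Define
\[
Z:=\sum_{k\ge1}2^{-k/2}e_{k,J_k},\qquad Z_l:=\sum_{k<l}2^{-k/2}e_{k,J_k}\quad(l\ge1),\qquad Z_0:=e_0 .
\]
The support $E$ of $Z$ consists of the points $\omega=\sum_k2^{-k/2}e_{k,j_k}$. Fix such a point. Let $L_\omega$ be the last $k$ with $J_k=j_k$, or $0$ if there is none. It is finite by the Borel--Cantelli lemma, and its law,
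\[
\Pb(L_\omega=l)=2^{-l}\prod_{k>l}(1-2^{-k}),\qquad l\ge0,
\]
does not depend on $\omega$. Let $L$ have this law and be independent of $(J_k)$.

On $\{L_\omega=0\}$ we have $\|Z-\omega\|^2=2=\|Z_0-\omega\|^2$. On $\{L_\omega=l\}$ with $l\ge1$,
\[
\|Z-\omega\|^2=\sum_{k<l}2^{1-k}1\{J_k\ne j_k\}+2^{1-l}=\|Z_l-\omega\|^2 .
\]
The event $\{L_\omega=l\}$ is independent of $(J_k)_{k<l}$, and hence of $Z_l$. Thus $\|Z-\omega\|$ and $\|Z_L-\omega\|$ have the same law for every $\omega\in E$, although $Z_L\notin E$.

It remains to make the profiles Lipschitz. Let $E'$ be the compact set of all possible values of $Z$ and of the $Z_l$, and let $\Omega:=E'\times[0,1]^2$ with the Hilbert product norm. Let $U$ be uniform on $[0,1]^2$ and independent of the other variables. Take $\mu$ and $\mu_0$ to be the laws of $(Z,U)$ and $(Z_L,U)$. They are mutually singular, and their profiles agree on $\operatorname{supp}(\mu)=E\times[0,1]^2$.

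For every $u$, the map $s\mapsto\Pb(\|U-u\|^2\le s)$ is $\pi$-Lipschitz. As $\Omega$ is bounded, all profiles are uniformly Lipschitz. Finally, truncating the series at level $l$ gives a $2^{-l/2}$-net of $E'$ with at most $C2^{l(l+1)/2}$ points. Therefore $\log N(\varepsilon,\Omega,d)=O(\log^2(1/\varepsilon))$, and \eqref{eq:old} holds.
\end{proof}

\section{Proofs of Section~\ref{sec:boot}}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Let $T$ be either statistic, $p$ its $p$-value, and $T_1^*,\dots,T_B^*$ its bootstrap replicates. Then $\E(1-p)^B=\Pb(T>\max_bT_b^*)$. By the method of moments, (i) and (ii) follow once we show that
\begin{equation}\label{eq:moments}
\Pb\Big(T>\max_{1\le b\le B}T_b^*\Big)\to\frac1{B+1}\qquad\text{for every }B\ge1 .
\end{equation}

\emph{Part (i).} By Lemmas~\ref{lem:lin} and~\ref{lem:cm}, $(T,T_1^*,\dots,T_B^*)$ converges in law to $B+1$ independent copies of $\|W\|^2$. By nondegeneracy this is a nonzero weighted sum of independent $\chi_1^2$ variables, so it has no atom. This gives \eqref{eq:moments}.

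\emph{Part (ii).} Put $M_n^b:=\nmax{W^b}$ and $\Delta_n:=M_n^0-\max_{b\ge1}M_n^b$. Let $a_n=1/\log n$ in the first case and $a_n=1$ in the second. Lemmas~\ref{lem:lin} and~\ref{lem:max} give $T-\max_bT_b^*\approx\Delta_n$ at scale $a_n$. The $M_n^b$ are exchangeable, so \eqref{eq:moments} follows from
\begin{equation}\label{eq:ties}
\lim_{\varepsilon\to0^+}\limsup_{n\to\infty}\Pb(|\Delta_n|\le\varepsilon a_n)=0 .
\end{equation}

In the first case, condition on the sample and on $W^1,\dots,W^B$. By \ref{R1}, the probability in \eqref{eq:ties} is at most $\E\min\{1,C\varepsilon/\sigma_n\}$, where $\sigma_n^2:=\max_{i,j\le n}\mu_0f^2_{(X_i,X_j)}$. By nondegeneracy, $\sigma_n$ increases almost surely to a positive limit, which proves \eqref{eq:ties}.

In the second case, $M_n^b$ increases to a finite limit $M^b$. Given $(X_i)_{i\ge1}$, these limits are iid. Their conditional law is nonrandom, as shown in the proof of Theorem~\ref{thm:null}, so it is the atomless law of $M$. Ties have probability zero, and \eqref{eq:ties} follows.

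\emph{Part (iii).} Lemma~\ref{lem:lin}(ii) and \eqref{eq:mult} below give $\ntwo{\G_n^*}\le\nmax{\G_n^*}=O_\Pb(\sqrt{\log n})$. By Theorem~\ref{thm:fixed}(i), $\E p=\Pb(T_1^*\ge T)\to0$ for both statistics.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:needrate}]
Let $\Omega$ be the disjoint union of $\mathbb N=\{1,2,\dots\}$ and $E:=\{0,1\}^{\mathbb N}$. For distinct $x,x'\in E$ and distinct $j,j'\in\mathbb N$, set
\[
d(x,x'):=2^{-\min\{k:\,x_k\ne x_k'\}},\qquad d(j,x):=1+2^{-j}x_j,\qquad d(j,j'):=2 .
\]
This is a separable metric. Let $\lambda$ be the fair-coin measure on $E$, let $\pi\{j\}:=2^{-j}$, and let $\mu_\theta:=\theta\lambda+(1-\theta)\pi$, with $\theta_0=1/2$. Take
\[
\hat\theta:=P_n(E)+\epsilon_nn^{-1/2},\qquad\hat\ell=\ell:=1_E-\tfrac12,\qquad\dot F_n(z)=\dot F(z):=(\lambda-\pi)y_z .
\]
With probability tending to one, $\hat\theta\in(0,1)$ and $\G_n=S^0-\epsilon_n\dot F$. The basic form holds whenever $\epsilon_n\to0$. Also,
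\[
f_z=1_E(y_z-\lambda y_z)+1_{\mathbb N}(y_z-\pi y_z).
\]

Consider the balls $A_j:=\{j\}\cup\{x\in E:x_j=0\}$. Every other ball is a singleton, a cylinder in $E$, or the union of $E$ with a subset of $\mathbb N$. On those other balls $W$ is almost surely bounded, because $\sum_j2^{-j/2}<\infty$ and there are $2^k$ cylinders of depth $k$, each with variance at most $2^{-k}$. On $A_j$, as $j\to\infty$, we have $\dot F\to1/2$ and $W=Z_j+o(1)$ almost surely, where the $Z_j$ are iid $\mathcal N(0,1/8)$.

Let $I_n$ be the set of $j$ for which $A_j$ is determined by a sample pair. It is independent of $W$ and increases to $\mathbb N$. With $c_n:=\frac12\sqrt{\log|I_n|}$, both $\max_{j\in I_n}Z_j-c_n$ and $\max_{j\in I_n}(-Z_j)-c_n$ tend to zero in probability. Hence, for each fixed $\epsilon\ge0$,
\[
\nmax{W-\epsilon\dot F}-c_n\convp\epsilon/2 .
\]

Apply Lemma~\ref{lem:lin}(iii) and Lemma~\ref{lem:max} with $B=1$, $v=-\epsilon\dot F$ and $\Gamma(t_0,t_1)=t_0-t_1$. If $\epsilon_n\equiv\epsilon>0$, the statistic minus one replicate tends in probability to $\epsilon/2$, so $\E p_n^{\KS}\to0$. By a diagonal argument, the same holds for some sequence $\epsilon_n\to0$.
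\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bootrate}]
We may assume that $n$ is large. Put $B:=\lceil n^{1/3}\rceil$ and $\eta:=n^{-1/6}(\log n)^2$. Fix $1\le j\le B$. A subscript $(j)$ denotes the $j$th smallest value among the indices $1,\dots,B$.

We first treat the decoupled maxima of Lemma~\ref{lem:fixedcenters}, conditionally on an $X'$ for which its conclusions hold. Let $H^*(t):=\Pb(T_1'\le t\mid X,X')$. Expanding the square gives $\E\big((H^*(t)-H(t))^2\mid X'\big)\le3\rho_n$. By the inequalities of Chebyshev and Hoeffding, for each $t$,
\[
\Big|\frac1B\sum_{b=1}^B1\{T_b'\le t\}-H(t)\Big|\le2\eta
\]
outside an event of probability $3\rho_n/\eta^2+2e^{-2B\eta^2}\le Cn^{-1/6}$.

Apply this at points $t_\pm$ with $H(t_\pm)=j/B\pm3\eta$, taking $t_\pm=\pm\infty$ if that value is outside $(0,1)$. Then $t_-<T'_{(j)}\le t_+$ with probability at least $1-Cn^{-1/6}$. By Lemma~\ref{lem:fixedcenters} again, and after averaging over $X'$,
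\begin{equation}\label{eq:rank}
\big|\Pb(T_0'\le T'_{(j)}+s)-j/B\big|\le C(\eta+|s|\log n)\qquad\text{for all }s\in\R .
\end{equation}

Now regard $(X_k,\xi_k^1,\dots,\xi_k^B)$ as one observation, and clip the $\xi_k^b$ at $\pm K$, with $K=C\log n$. The clipping is inactive with probability at least $1-C/n$. Apply Theorem~\ref{thm:dec} with $N=B+1$ and $\Gamma(t)=(t_0-t_{(j)})/2$. The shift is at most $C\eta$, so \eqref{eq:rank} holds for the maxima $\nmax{S^b}$ in place of the $T_b'$, with an additional error $C\eta\log n$.

Let $T_b^*:=\nmax{\G_n^{*b}}$. By \eqref{eq:mult} below,
\[
\G_n^{*b}=\frac m{\bar\zeta^b}\big(S^b-\bar\xi^bS^0\big),
\]
where bars denote averages over $k$. By Bernstein's inequality, with probability at least $1-C/n$ and for all $b$, we have $|\bar\xi^b|\le C\sqrt{\log n/n}$ and $\nmax{S^0}+\nmax{S^b}\le C\sqrt{\log n}$. On this event $|T_b^*-\nmax{S^b}|\le C\log n/\sqrt n$. Therefore
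\[
\big|\Pb(T_n^{\KS}\le T^*_{(j)})-j/B\big|\le C\eta\log n .
\]

Finally, let $\hat p:=B^{-1}\sum_b1\{T_b^*\ge T_n^{\KS}\}$. The event $\{T_n^{\KS}\le T^*_{(j)}\}$ equals $\{\hat p>1-j/B\}$. Hence $\hat p$ is within Kolmogorov distance $C\eta\log n$ of the uniform law. By Hoeffding's inequality, $\Pb(|\hat p-p_n^{\KS}|>\eta)\le2e^{-2B\eta^2}$, and the theorem follows.
\end{proof}

\section{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Select $r$ indices at random, one at a time. At each step, draw a pair $(i,j)$ of unselected indices with probability proportional to $w_{ij}$, and select $i$ or $j$ by tossing a fair coin.

Let $R$ be heavy, and suppose that the indices selected so far form a proper subset of $R$. The available pairs that miss $R$ have total weight $\sum_{i,j\notin R}w_{ij}$. Those that meet $R$ have at least $a$ times this weight, because some $k\in R$ is still unselected. So the next index lies in $R$ with probability at least $a/(2+2a)$. The procedure therefore outputs $R$ with probability at least $(2+2/a)^{-r}$. These probabilities sum to at most one.
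\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Part (i) follows by substituting \ref{A1} into \ref{A2}, since $\dot F$ is bounded.

For the bootstrap we omit the index $b$. When $\bar\zeta>0$,
\begin{equation}\label{eq:mult}
\frac m\tau\sqrt n\,(P_n^*-P_n)g=\frac m{\bar\zeta}\,\Xi g,\qquad
\Xi g:=\frac1{\sqrt n}\sum_k\xi_k\big(g(X_k)-P_ng\big).
\end{equation}
Here $m/\bar\zeta=1+O_\Pb(n^{-1/2})$ and $\E_*\|\Xi g\|^2\le P_n\|g\|^2$.

For the first process in (ii), condition on $(X_i,X_j)$, apply Hoeffding's inequality to the other summands, and take a union bound over the $n^2$ pairs. For the second, symmetrization and the maximal inequality for Rademacher sums give $\E_*\max_{i,j}|\Xi y_{(X_i,X_j)}|\le C\sqrt{\log n}$.

For (iii), \ref{A3} gives, uniformly in $z$,
\[
\Xi\big(y_z-\dot F_n(z)^\top\hat\ell\big)-\Xi f_z=-(\dot F_n(z)-\dot F(z))^\top\Xi\hat\ell-\dot F(z)^\top\Xi(\hat\ell-\ell)=o_\Pb(a_n).
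\]
Moreover, $\Xi f_z=S^b(z)-\bar\xi\,S^0(z)$, with $\bar\xi=O_\Pb(n^{-1/2})$. By (ii) and the boundedness of $\dot F$, both $\Xi f_z$ and $S^0(z)$ are $O_\Pb(\sqrt{\log n})$ uniformly over the sample pairs. The remaining error is therefore $O_\Pb(\sqrt{\log n/n})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $a_n$ be the scale in question. Constants may depend on $B$, $\Gamma$, $\dot F$ and the law of the multipliers. Write $S^0(z)=\sqrt n(P_n-Q_n)f_z+h(z)$. We keep the drift $h+v$ unchanged in what follows.

\emph{Truncation.} Let $\ell_n$ be $\ell\,1\{\|\ell\|\le n^{1/20}\}$ minus its $\mu_0$-mean. Then $(\mu_0+G)\|\ell-\ell_n\|^2=o(a_n^2)$ in both cases of the lemma. Replacing $\ell$ by $\ell_n$ changes each of the $S^b(z)$ and $W^b(z)$ by $\dot F(z)^\top$ times a random vector that does not depend on $z$ and has second moment $o(a_n^2)$. We may thus assume that $|f_z|\le K_n:=Cn^{1/20}$, with $\mu_0f_z=0$.

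\emph{Decoupling.} Regard $(X_k,\xi_k^1,\dots,\xi_k^B)$ as one observation, and clip the $\xi_k^b$ at $\pm n^{2/5}$. By the third moment condition, the clipping is inactive with probability tending to one. Theorem~\ref{thm:dec} applies with $K=Cn^{9/20}$, and its shift is $o(1/\log n)$. We may therefore evaluate all the $S^b$ at the pairs of an independent sample, and remove the clipping.

\emph{Gaussian replacement.} Condition on that independent sample. Apart from the drift, the $(B+1)n^2$ values of the $S^b$ form a normalized sum of iid centered vectors $Y_k$, with $\E\|Y_k\|_\infty^3\le CK_n^3$. Their covariance is block diagonal in $b$. It differs entrywise by at most $CK_n^2n^{-1/2}$ from that of the corresponding values of the $W^b$.

Fix $\varepsilon>0$ and put $\epsilon:=\varepsilon a_n$. Replace each maximum $\max_s|t_s|$ by $\beta^{-1}\log\sum_s2\cosh(\beta t_s)$, where $\beta:=\log(2n^2)/\epsilon$. This changes it by at most $\epsilon$. Compose these smooth maxima with a mollification, at scale $\epsilon$, of the indicator of a sublevel set of $\Gamma$.

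For the resulting function, the absolute values of the second and third partial derivatives sum to at most $C\epsilon^{-2}\log n$ and $C\epsilon^{-3}(\log n)^2$, respectively (Chernozhukov et al., 2013, Appendix~A). Replace the $Y_k$ one at a time by Gaussian vectors with the same covariance. Those vectors have third moment at most $CK_n^3(\log n)^{3/2}$ in the maximum norm, so Taylor's formula bounds the total error by
\[
C\epsilon^{-3}K_n^3(\log n)^{7/2}n^{-1/2}.
\]
Gaussian interpolation between the two covariances adds $C\epsilon^{-2}K_n^2(\log n)n^{-1/2}$. Both errors tend to zero, uniformly in the indices, the drift and the sublevel set. The smoothing moves the threshold by at most $C\varepsilon a_n$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cm}]
Choose an orthonormal basis $(e_l)$ of $L^2(\mu_0^{\otimes2})$ consisting of bounded functions. For $J\ge1$, write
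\[
f_z(x)=\sum_{l\le J}c_l(x)e_l(z)+g_z(x),\qquad c_l(x):=\int f_z(x)e_l(z)\,\mathrm d\mu_0^{\otimes2}(z).
\]
Then $\mu_0c_l=\mu_0g_z=0$ and $|g_z|\le C_J(1+\|\ell\|)$. Correspondingly, $S^b=\sum_{l\le J}A^b_le_l+R^b$, with $A_l^b:=n^{-1/2}\sum_k\xi_k^bc_l(X_k)$.

Since $Q_n\le\mu_0+G$, Lindeberg's theorem applies. It shows that the $A_l^b$ converge jointly to the coefficients of $W^0+h,W^1,\dots,W^B$. The empirical inner products of $e_1,\dots,e_J$ over the sample pairs converge in probability to those in $L^2(\mu_0^{\otimes2})$. So the lemma holds for the projections on the first $J$ basis functions.

For the remainder, the pairs with $i=j$ contribute $O(1/n)$ to $\E\ntwo{R^b}^2$. For $i\ne j$, deleting the summands $k=i,j$ changes $R^b(X_i,X_j)$ by $O(n^{-1/2})$ in $L^2$. Given $z=(X_i,X_j)$, the rest of the sum has mean at most $|Gg_z|$ in absolute value, and variance at most $Q_ng_z^2$. As $Q_n\to\mu_0$ in total variation,
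\[
\limsup_{n\to\infty}\E\ntwo{R^b}^2\le\int(\mu_0+G)g_z^2\,\mathrm d\mu_0^{\otimes2}(z).
\]
The right side tends to zero as $J\to\infty$, by Fubini's theorem and dominated convergence. The projections of the Gaussian limits also converge, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixedcenters}]
We may assume that $n$ is large. Given $X_1'$, the masses $u_j:=\mu_0y_{(X_1',X_j')}$, $j\ge2$, are iid uniform on $(0,1)$. Along these nested balls, $W$ is a Brownian bridge observed at the times $u_j$.

With probability at least $1-C/n$, each of the intervals $\big((i-1)/(4r),\,i/(4r)\big]$, $i\le2r$, contains some $u_j$. We work on this event, conditionally on $X'$. One ball then has mass in $[1/4,1/2]$, so the largest variance is at least $3/16$. By \ref{R1}, $H$ is $C\log n$-Lipschitz.

Pick one time from each interval with $i$ even. These $r$ times are at most $1/2$, and they are separated from each other and from $0$ by at least $1/(4r)$. At each of them, the conditional variance of the bridge given its values at the earlier ones is at least $1/(8r)$. Thus $H(t)\le(3t\sqrt r)^r$. In particular, $H(t_0)\le1/n$ for $t_0:=1/(9\sqrt r)$.

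Discard the pairs $z=(X_i',X_j')$ for which $\mu_0f_z^2<\sigma_0^2$, where $\sigma_0:=c/r$ and $c>0$ is small. For such a pair, Bernstein's inequality gives
\[
\Pb(|S^b(z)|>t_0\mid X')\le2\exp\Big(-\frac{t_0^2}{C(\sigma_0^2+t_0/\sqrt n)}\Big)\le2n^{-3},
\]
and the same bound holds for $W(z)$. For $t\ge t_0$, discarding these pairs therefore changes each probability in the lemma by at most $C/n$.

After standardization, the remaining coordinates of the summands have $\psi_1$-norm at most $C/\sigma_0\le C\log n$. The coordinates of $S^1$ are uncorrelated with those of $S^2$. Applying \ref{R2} to each $S^b$, and to $(S^1,S^2)$, gives the stated bounds for $t\ge t_0$. For $t<t_0$, monotonicity shows that all the probabilities involved are at most $\rho_n+1/n$, and it suffices to enlarge the constant.
\end{proof}

\end{document}
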